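\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}

\title{A short proof of the index theorem for foliated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Connes and Nistor for the pairing of
equivariant cohomology with the index of a leafwise elliptic operator on a flat
bundle. After multiplication by the Bott element, an explicit translation deforms
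the symbol into that of an ordinary family of operators on a fixed manifold. The
formula then follows from the K\"unneth theorem and the Atiyah--Singer theorem
for a single operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widetilde B\to B$ be a Galois covering of an $n$-dimensional manifold, and
let its group $\Gamma$ act on a $q$-dimensional manifold $F$. The flat bundle
$V=\widetilde B\times_\Gamma F$ carries a foliation $\cF$ transverse to its
fibers. An invertible leafwise symbol $u$ has an index $\Ind[u]$ in $K$-theory,
and a class $\xi$ in the twisted equivariant cohomology of $F$ gives a cyclic
cohomology class $\Phi_0(\xi)$. The main theorem of Nistor's paper \cite{N1}
evaluates one on the other:
\[
\langle\Phi_0(\xi),\Ind[u]\rangle
=(-1)^n\langle\Ch[u]\,\cI(\cF)\,f_0^*\xi,[S^*\cF]\rangle .
\]
Here $\cI(\cF)$ is a rescaled Todd class and $f_0$ is a classifying map. Our aim
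is a simple proof of this formula for all $u$ and $\xi$. Neither $B$ nor $F$ has
to be compact or orientable, and the action is arbitrary.

The formula is a case of Connes' higher index theorem
\cite[III.7.$\gamma$]{C2}. It does not follow directly from the $C^*$-algebraic
theorem of Connes and Skandalis \cite{CS}, since the cocycles live on a smooth
algebra whose $K$-theory may be different; see \cite{GE}. Carrillo Rouse
\cite{CR} obtains a smooth refinement of that theorem from a Schwartz algebra on
the tangent groupoid. Gorokhovsky and Lott \cite{GL} use superconnections and
heat kernels. Pflaum, Posthuma and Tang \cite{PPT} use the algebraic index
theorem, and Perrot \cite{P} uses excision and residues. These works treat more
general groupoids than we do. The proof in \cite{N1} is designed for flat bundles
and, like ours, takes the Atiyah--Singer theorem as known. It also needs
Cuntz--Quillen excision, the multiplicativity of the resulting boundary map, the
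compatibility of that map with the $K$-theoretic index, the cyclic cohomology of
crossed products by free actions, and the higher index theorem for coverings.

We need none of these five results. The theorem for coverings \cite{CM} comes out
as the case where $F$ is a point. The idea is to embed $B$ in $\R^N$, multiply
$u$ by a Bott element supported near the origin, and slide the center of the Bott
element from $0$ to the point $b\in B$ over which the symbol is being evaluated.
At the end the symbol at $(b,y)\in B\times\R^N$ is trivial unless $y$ is close to
$b$. The holonomy can therefore be attached to the parameter $y$ instead of $b$,
and what remains is an ordinary family of operators on $B$. Only the symbol
moves, while the pseudodifferential extension stays fixed. Supports stay compact,
so no cocycle has to be extended to a completion.

Several ingredients are old. Stabilizing by $\R^N$ in order to reach a
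commutative algebra is the idea behind the topological index of \cite{CS}, and
our manifold $W$ plays the part of the transversal used there. That paper,
\cite{C2} and \cite{CR} are the closest to ours. The translated Bott element is
the duality class by which Atiyah \cite{A} attaches a $K$-homology class to an
elliptic operator. Lusztig \cite{L} reduced higher indices to families for free
abelian groups. Operators with coefficients in an algebra, and the use of a
K\"unneth formula to compute their index, go back to Mishchenko and Fomenko
\cite{MF}. The Schatten class setting is taken from \cite{N1}. Our contribution
is the homotopy in the Proposition of Section 3, which links these ingredients
without any comparison of the analytic index with a Thom isomorphism.

\section{Statement of the problem}

Manifolds are smooth, Hausdorff and second countable, and cohomology has complex
coefficients. We allow any countable group $\Gamma$ and any principal
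$\Gamma$-bundle $\widetilde B\to B$. This includes both $\pi_1(B)$ and its image
in $\operatorname{Diff}(F)$. Points of $V$ are written $[\tilde b,\theta]$, with
$[\tilde b\gamma,\theta]=[\tilde b,\gamma\theta]$, and $V_b$ is the fiber over
$b$. Fix a metric on $B$. Let $S=S^*B$ be the cosphere bundle, oriented as the
boundary of the almost complex disc bundle. Then $S^*\cF=S\times_BV$.

For a Hausdorff \'etale groupoid $\cG$ and a Fr\'echet algebra $L$, let
$\Cc(\cG,L)$ be the convolution algebra of compactly supported smooth $L$-valued
functions. A manifold is regarded as a groupoid having only units. The action
groupoid $F\rtimes\Gamma$ has the algebraic crossed product
\[
A=\Cc(F)\rtimes\Gamma
\]
as its algebra, and $F\hq\Gamma=E\Gamma\times_\Gamma F$ as its classifying space.
Cochains are required to be continuous on the functions supported in any given
compact set. Homotopies of functions are smooth and supported in a fixed compact
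set. An \emph{invertible} over one of these algebras is an invertible matrix $v$
such that $v-1$ has entries in the algebra. A homomorphism $\rho$ acts on it by
$\rho(v)=1+\rho(v-1)$.

Besides the basic pseudodifferential calculus, we use the following facts. Only
the last one is an index theorem.

\begin{enumerate}
\item \emph{Cyclic cohomology} \cite{C1,C2}. The even periodic group $HP^0$ is
contravariant and pairs naturally with $K_0$. Extension of cocycles to matrices
is inverse to restriction to a corner. Smooth homotopies of idempotents do not
change the pairing, and smooth homotopies of homomorphisms do not change the
pull-back. There is a natural associative external product, with
\[
\langle\tau\otimes\tau',\kappa\times\kappa'\rangle
=\langle\tau,\kappa\rangle\langle\tau',\kappa'\rangle .
\]
On a Schatten ideal the operator trace determines a class $\Tr\in HP^0$, whose
value on a finite rank idempotent is its rank.

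\item \emph{The boundary map} \cite{M}. An ideal $J$ of an algebra $E$ gives a
natural homomorphism $\partial:K_1^{\rm alg}(E/J)\to K_0(J)$. If $P,Q$ lift
$v,v^{-1}$, and $R_0=1-QP$, $R_1=1-PQ$, then
\[
\partial[v]=
\left[\begin{pmatrix}R_0^2&R_0(1+R_0)Q\\ PR_0&1-R_1^2\end{pmatrix}\right]
-\left[\begin{pmatrix}0&0\\0&1\end{pmatrix}\right].
\]

\item \emph{The Chern character.} For a manifold $M$, the classical character
$\ch:K_c^*(M)\otimes\mathbb C\to H_c^*(M)$ is a multiplicative isomorphism. Hence
$K_c^*\otimes\mathbb C$ satisfies the K\"unneth formula. The Connes--Karoubi
character is a rescaling of it,
\[
\Ch_{2j}=\lambda^j\ch_{2j},\qquad \Ch_{2j-1}=\lambda^j\ch_{2j-1},
\]
where $\lambda\ne0$ depends on the normalization of cyclic cocycles. The index
class $\cI(B)\in H^{\rm ev}(S)$ is the matching rescaling of the Todd class,
$\cI(B)_{2j}=\lambda^{j-n}\Td(T^*B\otimes\mathbb C)_{2j}$. Its pull-back to
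$S^*\cF$ is $\cI(\cF)$. The class printed in \cite{N1} corresponds to
$\lambda=(2\pi i)^{-1}$. The value of $\lambda$ plays no role below.

\item \emph{The geometric map} (\cite{BN}, \cite[\S3]{N2}). Let $\cO$ be the
local system on $B\cG$ given by the orientations of the unit space. There is a
linear map
\[
\Phi:\bigoplus_{j\equiv\dim\cG\ (2)}H^j(B\cG,\cO)\longrightarrow HP^0(\Cc(\cG))
\]
with these properties.
\begin{enumerate}
\item It commutes with isomorphisms and with restriction to open subgroupoids.
\item For even $N$, on $\cG\times\R^N$ one has
$\Phi(\xi\times1)=\Phi(\xi)\otimes\Phi(1)$, where $1\in H^0(\R^N)$ and $\R^N$ has
its standard orientation.
\item For a manifold $M$, the class $\Phi(\eta)$ is given by the current
Poincar\'e dual to $\eta$, so that
$\langle\Phi(\eta),\kappa\rangle=\langle\Ch(\kappa)\,\eta,[M]\rangle$ for
$\kappa\in K^0_c(M)$.
\end{enumerate}

\item \emph{The Atiyah--Singer theorem} \cite{AS}. If $B$ is closed, an operator
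of order zero on $B$ with invertible matrix symbol $a$ has Fredholm index
$(-1)^n\langle\Ch[a]\,\cI(B),[S]\rangle$. We use the sign convention for the odd
Chern character in which the formula takes this form.
\end{enumerate}

We now describe the number to be computed. The algebra $\Psi^m(\cF)$, $m\le0$,
consists of the smooth families $(P_\theta)_{\theta\in F}$ of classical
pseudodifferential operators of order $m$ on $\widetilde B$ whose kernels satisfy
\[
P_{\gamma\theta}(\tilde b,\tilde b')=P_\theta(\tilde b\gamma,\tilde b'\gamma)
\]
and have compact support in $(\widetilde B\times\widetilde B\times F)/\Gamma$.
The principal symbol identifies $\Psi^0(\cF)/\Psi^{-1}(\cF)$ with $\Cc(S^*\cF)$.
The boundary map of this extension is
\[
\Ind:K_1^{\rm alg}(\Cc(S^*\cF))\longrightarrow K_0(\Psi^{-1}(\cF)).
\]

Choose a locally finite open cover $(U_i)$ of $B$, sections
$s_i:U_i\to\widetilde B$, and real functions $\chi_i\in\Cc(U_i)$ with
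$\sum\chi_i^2=1$. Write $s_j=s_ig_{ij}$, where $g_{ij}:U_i\cap U_j\to\Gamma$ is
locally constant. For $P\in\Psi^0(\cF)$ define a finite matrix $\alpha(P)$ by
$\alpha(P)_{ij}=\sum_\gamma P_{ij}^\gamma\,\gamma$, where $P_{ij}^\gamma(\theta)$
is the operator on $B$ with kernel
\begin{equation}\label{alpha}
\chi_i(b)\,P_\theta\bigl(s_i(b),s_j(b')\gamma^{-1}\bigr)\,\chi_j(b').
\end{equation}
The support condition makes the sum finite. The map $\alpha$ is multiplicative,
by the invariance of the kernels and the identity
$\int_{\widetilde B}\psi=\sum_{j,\gamma}\int_B\chi_j(b)^2\,
\psi(s_j(b)\gamma^{-1})\,db$.

Let $J$ be the Schatten ideal $C_{n+1}(L^2(B))$. It contains the compactly
supported operators of order $-1$. Thus $\alpha$ sends $\Psi^{-1}(\cF)$ to
matrices over $\Cc(F,J)\rtimes\Gamma$, and one sets
\[
\Phi_0(\xi)=\alpha^*(\Tr\otimes\Phi(\xi)).
\]
The problem is to compute $\langle\Phi_0(\xi),\Ind[u]\rangle$.

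This is the pairing of \cite[\S3]{N1} in matrix notation. There the sets $U_i$
are placed disjointly in $\widetilde B$, and the index is recorded in the crossed
product with coefficients in $C_{n+1}(L^2(\widetilde B))$. The action of $\Gamma$
on these coefficients is implemented by the deck transformations, and untwisting
it gives \eqref{alpha}. By the naturality in (2), the index in
$K_0(\Psi^{-\infty}(\cF))$ defined by a full parametrix gives the same number.

Finally, $f_0:S^*\cF\to V\to F\hq\Gamma$ is the map induced by an equivariant map
$\widetilde B\to E\Gamma$. Locally $S^*\cF$ is $S\times F$, so the orientation of
$S$ identifies its orientation system with $f_0^*\cO$.

\section{The index theorem by translation}

We may assume that $B$ is closed and that the cover has finitely many members
$U_1,\dots,U_k$. Indeed, $u-1$ is supported over a relatively compact open set
$B_1\subset B$. Choose the lifts in (2) so that $P-1$ and $Q-1$ are supported
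over $B_1\times B_1$. Both sides of the index formula then involve only the data
over $B_1$. Take a compact domain with smooth boundary containing
$\overline{B_1}$ in its interior. Its double is a closed manifold containing
$B_1$, and it has a smooth map to $B$ which is the identity on $B_1$. Replace $B$
by this double, pulling back $\widetilde B$, $U_i$, $s_i$ and $\chi_i$, and
keeping the metric on $B_1$.

Put $E=\Psi^0(B)+J$. A continuous linear quantization
$\operatorname{Op}:C^\infty(S)\to\Psi^0(B)$ identifies $E$ with
$J\oplus C^\infty(S)$ as a vector space and makes it a Fr\'echet algebra. For
every Hausdorff \'etale groupoid $\cG$ we obtain an exact sequence
\begin{equation}\label{ext}
0\to\Cc(\cG,J)\to\Cc(\cG,E)\to\Cc(S\times\cG)\to0 .
\end{equation}
For an invertible $v$ over $\Cc(S\times\cG)$ and $\tau\in HP^0(\Cc(\cG))$, put
\[
I(v,\tau)=\langle\Tr\otimes\tau,\partial[v]\rangle .
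\]
This is additive in $v$. If $\cG$ is a point and $\tau=1$, it is the Fredholm
index.

\begin{lemma}\label{formal}
{\rm(a)} $I(v,\tau)$ depends only on the homotopy class of $v$.

{\rm(b)} If $\rho:\Cc(\cG')\to M_k(\Cc(\cG))$ is a continuous homomorphism and
$v'$ is an invertible over $\Cc(S\times\cG')$, then
$I(\rho(v'),\tau)=I(v',\rho^*\tau)$. Here $\rho$ is applied at each point of $S$.

{\rm(c)} If $M$ is a manifold, $\kappa\in K_c^0(M)$ and $\tau'\in HP^0(\Cc(M))$,
then $I(v\times\kappa,\tau\otimes\tau')=I(v,\tau)\,\langle\tau',\kappa\rangle$.
\end{lemma}

\begin{proof}
(a) Given a homotopy $v_t$, use the lifts $1+\operatorname{Op}(v_t^{\pm1}-1)$ in
(2). They give a homotopy of idempotents, and (1) applies.

(b) Tensoring $\rho$ with the identity maps of $J$, $E$ and $C^\infty(S)$ gives a
morphism of the sequences \eqref{ext}. Both $\partial$ and the external product
are natural.

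(c) Write $\kappa=[e]-[e']$, where the smooth idempotents $e,e'$ are constant and
equal outside a compact set. Then $v\times\kappa$ is represented by
\[
\bigl(1+(v-1)\otimes e\bigr)\bigl(1+(v-1)\otimes e'\bigr)^{-1}.
\]
Adjoin the functions independent of $M$ to the sequence \eqref{ext} for
$\cG\times M$. This enlarges the ideal by a split extension, so it is injective
on $K_0$. Now $T\mapsto T\otimes e$ is a morphism of exact sequences, whence
$\partial[1+(v-1)\otimes e]=\partial[v]\times[e]$. Subtracting the same identity
for $e'$ gives $\partial[v\times\kappa]=\partial[v]\times\kappa$, and (1)
applies.
\end{proof}

The next lemma is the families formula for a trivial bundle $B\times W\to W$. In
this case it follows from the theorem for a single operator.

\begin{lemma}\label{product}
Let $W$ be a manifold, $v$ an invertible over $\Cc(S\times W)$, and
$\eta\in H^j(W,\cO)$ with $j\equiv\dim W \pmod 2$. Then
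\[
I(v,\Phi(\eta))=(-1)^n\langle\Ch[v]\,\cI(B)\,\eta,[S\times W]\rangle .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{formal}(a), both sides are additive functions on
$K^1_c(S\times W)$. By the K\"unneth formula, it suffices to consider two kinds
of products.

Suppose $v=a\times\kappa$, with $[a]\in K^1(S)$ and $\kappa\in K^0_c(W)$. By Lemma
\ref{formal}(c), the left side is $I(a,1)\langle\Phi(\eta),\kappa\rangle$. By (5)
and (4c), this equals the right side.

Suppose $v=1+e\otimes(\nu-1)$, with $e$ an idempotent matrix over $C^\infty(S)$
and $\nu$ an invertible over $\Cc(W)$. The right side vanishes, since $\ch(e)$
and $\cI(B)$ are even and $\dim S$ is odd. For the left side, let $T$ be a lift
of $e$ to $E$. As $T^2-T$ is compact, the spectrum of $T$ is countable, and it
misses some line $\operatorname{Re}\zeta=\delta$ with $0<\delta<1$. Let $\psi$
equal $0$ to the left of this line and $1$ to the right. Then
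$\psi(\zeta)-\zeta$ is a holomorphic multiple of $\zeta^2-\zeta$, so $\psi(T)-T$
has entries in $J$. Thus $\psi(T)$ is an idempotent lift of $e$, and
$1+\psi(T)\otimes(\nu-1)$ is an invertible lift of $v$. Hence $\partial[v]=0$.
\end{proof}

We return to the flat bundle. For $b\in B$, define $\mu_b:\Cc(V_b)\to M_k(A)$ by
\begin{equation}\label{mu}
\mu_b(a)_{ij}=\chi_i(b)\chi_j(b)\,a_i\,g_{ij}(b),
\qquad a_i(\theta)=a([s_i(b),\theta]).
\end{equation}
This is a homomorphism, because $g_{ij}a_j=a_ig_{ij}$, $g_{ij}g_{jl}=g_{il}$ and
$\sum\chi_j^2=1$. Applying $\mu_b$ at each $x\in S$, with $b$ the base point of
$x$, gives
\[
\mu_V:\Cc(S^*\cF)\to M_k\bigl(\Cc(S\times(F\rtimes\Gamma))\bigr).
\]
The kernel \eqref{alpha} can be singular only where $b=b'$ and
$\gamma=g_{ij}(b)$. It follows that $\mu_V$ is the map induced by $\alpha$ on
principal symbols. So $\alpha$ is a morphism from the leafwise extension to
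matrices over \eqref{ext}, with $\cG=F\rtimes\Gamma$. Naturality of $\partial$
gives
\begin{equation}\label{start}
\langle\Phi_0(\xi),\Ind[u]\rangle=I(\mu_V(u),\Phi(\xi)).
\end{equation}

Embed $B$ in $\R^N$, with $N$ even. Let $D$ be an open ball about $0$, so small
that $U=B+D$ is a tubular neighborhood, with retraction $r:U\to B$. Put
\[
W=r^*V .
\]
This is a flat bundle over $U$ with fiber $F$, and $W_b=V_b$ for $b\in B$. We
pull back $U_i,s_i,g_{ij},\chi_i$ by $r$ and keep their names. Formula \eqref{mu}
then defines $\mu_y:\Cc(W_y)\to M_k(A)$ for every $y\in U$. Letting $y$ vary, and
extending by zero from $U$ to $\R^N$, we obtain
\[
\mu_W:\Cc(W)\to M_k(\Cc(\mathcal H)),\qquad
\mathcal H=(F\rtimes\Gamma)\times\R^N .
\]
Let $f_W:W\to V\to F\hq\Gamma$ be the classifying map. The flat charts
$F\times U_i\subset F\times\R^N$ identify the orientation system of $W$ with
$f_W^*\cO$.

\begin{lemma}\label{morita}
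$\mu_W^*\Phi(\xi\times1)=\Phi(f_W^*\xi)$.
\end{lemma}

\begin{proof}
This is the usual argument for Morita invariance. Let $\mathcal P$ be the pair
groupoid of $\{1,\dots,k\}$, so that $\Cc(\cG\times\mathcal P)=M_k(\Cc(\cG))$. By
(4a), applied to a corner, the geometric map of $\cG\times\mathcal P$ is that of
$\cG$ extended to matrices. Consider the open subgroupoid
\[
\mathcal C=\{(w,i,j): w\in W_y,\ y\in U_i\cap U_j\}\subset W\times\mathcal P .
\]
It is also an open subgroupoid of $\mathcal H\times\mathcal P$. Namely, if
$w=[s_i(y),\theta_i]=[s_j(y),\theta_j]$, send $(w,i,j)$ to
$\bigl(g_{ij}(y):\theta_j\to\theta_i,\ y,\ i,\ j\bigr)$.

The first embedding induces the standard homotopy equivalence
$B\mathcal C\to W$ \cite{S}. The second induces the map
$B\mathcal C\to F\hq\Gamma$ defined by the cocycle $(g_{ij})$, which represents
$f_W$. Hence $f_W^*\xi$ and $\xi\times1$ have the same restriction to
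$B\mathcal C$. By (4a), the classes $\Phi(f_W^*\xi)$ and $\Phi(\xi\times1)$ have
the same restriction to $\Cc(\mathcal C)$.

Pull this equality back by the homomorphism $\Cc(W)\to\Cc(\mathcal C)$,
$a\mapsto(\chi_i\chi_ja)$. Followed by the second embedding, this homomorphism is
$\mu_W$. Followed by the first, it is $a\mapsto a\,\chi\chi^t$, where
$\chi=(\chi_i)$ is a unit column vector. After adding one coordinate, we can
rotate $\chi$ to the new basis vector. So the latter map is homotopic to a corner
embedding, and it pulls $\Phi(f_W^*\xi)$ back to itself.
\end{proof}

We come to the main step. For $b\in B$ and $z\in D$, the segment from $b$ to $b+z$
lies in $U$. Let $T_z:W_b\to W_{b+z}$ be parallel transport along it. We use the
same letter for the transport of functions. The map
\[
\iota:S^*\cF\times D\to S\times W,\qquad \iota(x,w,z)=(x,T_zw),
\]
is a diffeomorphism onto the open set of pairs $(x,w')$ with $w'\in W_y$ and
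$y-b\in D$. As before, $b$ denotes the base point of $x$. Extension by zero gives
a homomorphism $\iota_*:\Cc(S^*\cF\times D)\to\Cc(S\times W)$.

\begin{proposition}
The two homomorphisms
\[
\mu_V\otimes\mathrm{id},\ \ \mu_W\circ\iota_*\ :\
\Cc(S^*\cF\times D)\longrightarrow M_k(\Cc(S\times\mathcal H))
\]
are smoothly homotopic.
\end{proposition}

\begin{proof}
Regard $a\in\Cc(S^*\cF\times D)$ as a family of functions $a(x,z)\in\Cc(W_b)$.
Regard the elements of the target as $M_k(A)$-valued functions of
$(x,y)\in S\times\R^N$. For $0\le t\le1$, set
\[
h_t(a)(x,\,tb+z)=\mu_{b+tz}\bigl(T_{tz}\,a(x,z)\bigr),\qquad z\in D,
\]
and set $h_t(a)(x,y)=0$ when $y-tb\notin D$.

At each point $(x,y)$, this is zero or a composite of homomorphisms, so $h_t$ is
a homomorphism. The expression is smooth in $(t,x,y)$, since $a(x,z)$ vanishes
for $z$ outside a compact subset of $D$. The points $T_{tz}w$, with
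$(x,w,z)\in\operatorname{supp}a$ and $0\le t\le1$, form a compact subset of $W$.
Therefore only finitely many values of the $g_{ij}$ occur, and all the $h_t(a)$
are supported in one compact set. Finally,
\[
h_0(a)(x,z)=\mu_b(a(x,z)),\qquad h_1(a)(x,b+z)=\mu_{b+z}(T_za(x,z)).
\]
These equalities say that $h_0=\mu_V\otimes\mathrm{id}$ and
$h_1=\mu_W\circ\iota_*$.
\end{proof}

\begin{theorem}
Let $V=\widetilde B\times_\Gamma F$ be any foliated bundle, with $n=\dim B$ and
$q=\dim F$. For all $[u]\in K_1^{\rm alg}(\Cc(S^*\cF))$ and
$\xi\in H^*(F\hq\Gamma,\cO)$,
\[
\langle\Phi_0(\xi),\Ind[u]\rangle
=(-1)^n\langle\Ch[u]\,\cI(\cF)\,f_0^*\xi,[S^*\cF]\rangle .
\]
\end{theorem}

\begin{proof}
We may take $\deg\xi\equiv q\pmod2$. Classes of the other parity give odd
cocycles, which pair to zero with $K_0$, and for them the right side vanishes by
degree. As explained above, we may also take $B$ closed.

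Let $\beta\in K^0_c(D)$ be the Bott element. By (4c),
\[
c:=\langle\Phi(1),\beta\rangle=\langle\Ch(\beta),[D]\rangle\ne0 .
\]
Put $v=\iota_*(u\times\beta)$, an invertible over $\Cc(S\times W)$. Then
\begin{align*}
c\,\langle\Phi_0(\xi),\Ind[u]\rangle
&=c\,I\bigl(\mu_V(u),\Phi(\xi)\bigr)&&\text{by \eqref{start}}\\
&=I\bigl(\mu_V(u)\times\beta,\Phi(\xi\times1)\bigr)
  &&\text{by Lemma \ref{formal}(c), (4b)}\\
&=I\bigl(\mu_W(v),\Phi(\xi\times1)\bigr)
  &&\text{by the Proposition, Lemma \ref{formal}(a)}\\
&=I\bigl(v,\Phi(f_W^*\xi)\bigr)
  &&\text{by Lemmas \ref{formal}(b), \ref{morita}.}
\end{align*}
By Lemma \ref{product}, the last number is
\[
(-1)^n\langle\Ch[v]\,\cI(B)\,f_W^*\xi,[S\times W]\rangle .
\]

Since $v-1$ is supported in the image of $\iota$, we can evaluate this on
$S^*\cF\times D$. In flat charts, $\iota$ is
$(x,\theta,z)\mapsto(x,\theta,b+z)$, so it respects our identifications of the
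orientation systems. It pulls $\cI(B)$ back to $\cI(\cF)$. It pulls $f_W^*\xi$
back to $f_0^*\xi$, as the homotopy $f_W(T_{tz}w)$ shows. Also
$\Ch[u\times\beta]=\Ch[u]\times\Ch(\beta)$. The number is therefore
\[
(-1)^n\langle\Ch[u]\,\cI(\cF)\,f_0^*\xi,[S^*\cF]\rangle\,
\langle\Ch(\beta),[D]\rangle ,
\]
with no further sign because $N$ is even. Dividing by $c$ gives the formula.
\end{proof}

\end{document}
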